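\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{coro*}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
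\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\half}{\tfrac12}

\numberwithin{equation}{subsection}

\begin{document}

\title[Lower bounds for nonzero central values]{Theta lifts from orthogonal groups and lower bounds for nonzero central values of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We bound from below the nonzero central values of the standard $L$-functions of tempered automorphic representations of definite odd orthogonal groups of any rank. In the family of level $N$, their negative logarithmic moment is $O(\log N)$. We deduce that, under a local condition which is empty in half of the ranks, the central value of a regular algebraic symplectic $L$-function of conductor $C$ is either zero or at least $\exp(-AC^{A})$ in absolute value. In particular, for elliptic curves over $\Q$ with non-integral $j$-invariant, the vanishing of the central value of a given odd symmetric power $L$-function can be decided in time polynomial in the conductor.
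\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the question of how small the central value of an $L$-function can be without vanishing. Fix an integer $n\geq1$ and an irreducible representation $\sigma_\mu$ of the compact group $\SO(2n+1)$, of highest weight $\mu=(\mu_1,\dots,\mu_n)$. Let $\Lambda$ be a positive definite even lattice of rank $2n+1$, let $G$ be the special orthogonal group of $\Lambda\otimes\Q$, and let $N$ be a positive multiple of $\det\Lambda$. Let $K$ be a subgroup of $\SO(\Lambda\otimes\hat\Z)$ containing the principal congruence subgroup $K(N)$.

Write $\cA(K)$ for the space of functions on $G(\Q)\backslash G(\A)/K$ that are $\sigma_\mu$-isotypic under $G(\R)$. A decomposition of $L^2(G(\Q)\backslash G(\A))$ into orthogonal irreducible subspaces $\pi$ gives $\cA(K)=\bigoplus\pi^K$. Let $\cF(K)$ be the set of those $\pi$ which contribute to this sum and are tempered at every prime. We denote by $L^N(s,\pi)$ the standard $L$-function, of degree $2n$, without its factors at infinity and at the primes dividing $N$.

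\begin{thm1} There is a constant $A$, depending only on $n$ and $\mu$, such that for all $\Lambda$, $N$ and $K$ as above,
\[ \sum_{\substack{\pi\in\cF(K)\\ L^N(1/2,\pi)\neq0}}\dim\pi^K\cdot\log^+\frac1{|L^N(\half,\pi)|}\leq A\,\dim\cA(K)\,\log N. \]
\end{thm1}

Here $\log^+x=\max(0,\log x)$. It follows that, for every $B>0$, the representations in $\cF(K)$ with $0<|L^N(\half,\pi)|<N^{-B}$ account for a proportion at most $A/B$ of $\cA(K)$. The group is allowed to vary with the level. For example, when $n=1$ the theorem applies to the newforms of a fixed even weight and prime level (Remark~\ref{rem:newforms}).

The proof rests on the doubling method, in the form of the Rallis inner product formula. This expresses $L^N(\half,\pi)$ in terms of the Petersson norm of a theta series of degree $n$. We regard the first Fourier coefficients of these theta series as vectors in $\cA(K)$. Their Gram matrix is rational, with size and denominator polynomial in $N$, and small nonzero central values give rise to small nonzero eigenvalues of this matrix. We conclude by the observation, which underlies L\"uck's approximation theorem (\cite{luck}), that the nonzero eigenvalues of an integral Gram matrix have product at least $1$. The main local step is to show that Schwartz functions of level polynomial in $N$ detect every vector whose theta lift is nonzero, whatever the ramification of $\pi$.

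\subsection{Background and motivation} For families of orthogonal symmetry type such as $\cF(K)$, Keating and Snaith (\cite{ks}) predict that, when the root number is $+1$, $\log L(\half,\pi)$ is normally distributed with mean and variance of order $\log\log N$. The lower tail is the difficult side of this prediction. For newforms, mollification shows that a positive proportion of the central values are at least a negative power of $\log N$ (Iwaniec and Sarnak, \cite{is}). Under the Riemann hypothesis, a positive proportion have the predicted size in certain families (Radziwi{\l}{\l} and Soundararajan, \cite{rs}; see \cite{ls} for the level aspect). Hough (\cite{hough}) obtains the full distribution in two families under hypotheses on the low-lying zeros. Without such hypotheses, these methods leave a positive proportion of the family on which the nonzero values could be arbitrarily small. The Riemann hypothesis does not help here, since it does not keep zeros away from the central point.

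Arithmetic gives a lower bound for the quadratic twists of a fixed holomorphic newform, by Waldspurger's formula (\cite{wald}). The reason is that all the twists of a given sign share one period. When the level varies, each form has its own period. The general algebraicity theorems, such as \cite{gr}, define this period only up to an algebraic factor, and so say nothing about size. In degree $2$, modular symbols and Gross's formula (\cite{gross}) give exact expressions from which bounds can be extracted. To our knowledge, Theorem~1 is the first estimate in arbitrary degree that controls all the nonzero central values in a family of growing level. It falls short of the predicted order $\log\log N$, and it makes no assertion about how often the central value vanishes.

\subsection{A gap theorem} Since $\dim\cA(K)$ is polynomial in $N$, Theorem~1 also bounds each individual value. We can state this on $\GL_{2n}$, in terms of the conductor. Let $\Pi$ be a cuspidal automorphic representation of $\GL_{2n}(\A)$. We say that $\Pi$ is \emph{symplectic of weight} $\mu$ if $L(s,\Pi,\wedge^2)$ has a pole at $s=1$ and the parameter of $\Pi_\infty$ is the sum of the representations induced from the characters $(z/\bar z)^{\lambda_j}$ of $\C^\times$, where $\lambda_j=\mu_j+n-j+\half$. Consider the condition
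\begin{equation}\tag{$*$}
\begin{gathered} n\equiv0,3\pmod 4,\quad\text{or, for some prime $q$,}\\ \text{the parameter of $\Pi_q$ is not of the form $\rho\oplus\rho^\vee$.}\end{gathered}
\end{equation}
It holds, for instance, if some $\Pi_q$ is square-integrable.

\begin{thm2} There is a constant $A$, depending only on $n$ and $\mu$, with the following property. If $\Pi$ is symplectic of weight $\mu$, has conductor $C$ and satisfies $(*)$, then
\[ L(\half,\Pi)=0\qquad\text{or}\qquad|L(\half,\Pi)|\geq\exp(-AC^{A}). \]
\end{thm2}

\begin{coro*} Fix $r=2n-1$. Let $E$ be an elliptic curve over $\Q$ without complex multiplication, of conductor $N_E$. Suppose that $j(E)\notin\Z$ or that $r\equiv5,7\pmod8$. Then the central value $L(\Sym^rE,n)$ is either zero or at least $\exp(-N_E^{A})$ in absolute value, where $A$ depends only on $r$. There is an algorithm which decides whether it is zero, in time polynomial in $N_E$ and in the length of an equation for $E$.
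\end{coro*}

Martin and Watkins (\cite{mw}) found many symmetric power $L$-functions with root number $+1$ whose central value vanishes to the precision of their computation, including examples with $r=5$, $7$ and $13$. The corollary shows that, in the cases it covers, a precision fixed in advance is enough to prove such a vanishing. It does not use Deligne's conjecture for $\Sym^rE$. We have not computed $A$, and we do not claim that the algorithm is practical. Condition $(*)$ is what allows $\Pi$ to descend to a definite group, and we do not know how to remove it by this method.

\subsection{Organization of the paper} Section~\ref{sec:local} contains the two local results needed for Theorem~1, namely an upper bound for the doubling integrals and the construction of test functions of small level. In Section~\ref{sec:theta} we study the Fourier coefficients of theta lifts and their Gram matrix. In Section~\ref{sec:central} we relate them to central values, and Theorem~1 is proved in Subsection~\ref{ssec:main}.

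In Section~\ref{sec:gap} we bound the level of a representation of a $p$-adic odd orthogonal group by its conductor, and we deduce Theorem~2 and the corollary. Only this last section uses the endoscopic classification.

\subsection*{Notation and conventions} We put $m=2n+1$ and $|\mu|=\sum\mu_j$. The letter $A$ denotes a positive constant that depends only on $n$ and $\mu$, and that may change from one occurrence to the next. All $L$-functions of automorphic representations have center $\half$ and are written without archimedean factors.

Let $V=\Lambda\otimes\Q$, with bilinear form $(\cdot,\cdot)$. For $x=(x_1,\dots,x_n)\in V^n$, let $Q(x)$ be the matrix $(\half(x_i,x_j))_{i,j}$. The dual lattice $\Lambda^\#$ satisfies $N\Lambda^\#\subset\Lambda$. Since $m$ is odd, $\det\Lambda$ and $N$ are even. We let $S$ be the set consisting of $\infty$ and the primes dividing $N$. We write $G_v=G(\Q_v)$, $G_S=\prod_{v\in S}G_v$ and $[G]=G(\Q)\backslash G(\A)$. The group $K(N)=\prod_pK_p(N)$ consists of the elements of $\SO(\Lambda\otimes\hat\Z)$ that act trivially on $\Lambda/N\Lambda$.

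The Haar measures on $G_v$ give volume $1$ to $G_\infty$ and to $\SO(\Lambda_p)$, and $[G]$ carries the quotient of the product measure. We let $\psi$ be the standard character of $\A/\Q$, with $\psi_\infty(t)=e^{2\pi it}$, and we give $V_v$ the self-dual measure. The group $\Or(V_v)$ acts on the Schwartz space $\cS(V_v^n)$ by $\omega(h)\phi(x)=\phi(h^{-1}x)$. All hermitian inner products are written $\langle\cdot,\cdot\rangle$.

\section{Local doubling integrals}\label{sec:local}
In this section $p$ is a prime dividing $N$, and $e=\ord_pN$. We let $\cS_p$ be the space of functions on $V_p^n$ that are supported on $(N^{-2}\Lambda_p^\#)^n$ and invariant under translation by $(N^2\Lambda_p)^n$. We show that the doubling integrals are of polynomial size on $\cS_p$, and that $\cS_p$ is large enough to detect all the vectors fixed by $K_p(N)$.

\subsection{An upper bound} Let $\pi_p$ be an irreducible tempered representation of $G_p$. For $w,w'\in\pi_p$ and $\phi,\phi'\in\cS(V_p^n)$, put
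\[ Z_p(w,w';\phi,\phi')=\int_{G_p}\langle\omega(h)\phi,\phi'\rangle\,\langle hw,w'\rangle\,dh. \]

\begin{lemma}\label{lem:upper} The integral converges absolutely. If $w,w'$ are fixed by $K_p(N)$, and $\phi,\phi'\in\cS_p$ are bounded by $1$, then
\[ |Z_p(w,w';\phi,\phi')|\leq p^{Ae}\|w\|\|w'\|. \]
\end{lemma}
\begin{proof} Multiply the quadratic form by an element of valuation $0$ or $1$ so that its discriminant becomes trivial. Let $\Lambda'\supset\Lambda_p$ be a maximal even lattice for the new form. Then $[\Lambda':\Lambda_p]^2\leq p^{m+e}$, and $K'=\SO(\Lambda')$ is a special maximal compact subgroup. The index of $K'\cap K_p(N)$ in $K'$, and hence the volume of $K'$, are at most $p^{Ae}$.

Let $l\in\{n-1,n\}$ be the Witt index of $V_p$. The group $G_p$ is the union of the double cosets $K't_aK'$ with $a_1\geq\dots\geq a_l\geq0$, where $t_a$ acts by $p^{\pm a_i}$ on the $i$-th hyperbolic plane of $\Lambda'$. (If $l=0$, there is one double coset and we put $a_1=0$.) Let $\delta_a=p^{\sum(m-2i)a_i}$, and let $\Xi$ be Harish-Chandra's spherical function. Macdonald's formulas (\cite{mac}) give, uniformly in $p$,
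\[ \vol(K't_aK')\leq A\vol(K')\,\delta_a,\qquad\Xi(t_a)\leq A(1+a_1)^A\delta_a^{-1/2}. \]
Let $h\in K't_aK'$. By \cite{chh}, $|\langle hw,w'\rangle|\leq p^{Ae}\,\Xi(t_a)\|w\|\|w'\|$. Since $\phi$ and $\phi'$ are supported in $(p^{-Ae}\Lambda')^n$, we also have
\[ |\langle\omega(h)\phi,\phi'\rangle|\leq p^{Ae}[\Lambda':\Lambda'\cap h\Lambda']^{-n}=p^{Ae}p^{-n\sum a_i}. \]
The integral is therefore at most
\[ p^{Ae}\|w\|\|w'\|\sum_a(1+a_1)^Ap^{-\sum(i-1/2)a_i}, \]
and the sum is bounded independently of $p$. The same estimates, with constants depending on the data, prove convergence in general.
\end{proof}

\subsection{Test functions of small level} It is a familiar device in the doubling method to use a section supported near the identity of the open orbit. We need such a section to come from Schwartz functions of controlled level.

\begin{prop}\label{prop:delta} There are finitely many $\phi_i,\phi_i'\in\cS_p$ such that the function
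\[ h\mapsto\sum_i\langle\omega(h)\phi_i,\phi_i'\rangle \]
on $G_p$ is the characteristic function of $K_p(N)$.
\end{prop}
\begin{proof} Let $V^\square=V_p\oplus(-V_p)$ and
\[ \Lambda^\square=\{(x,y)\in\Lambda_p^\#\oplus\Lambda_p^\#:x-y\in\Lambda_p\}. \]
This is an even unimodular lattice, and $p^e\Lambda^\square\subset\Lambda_p\oplus\Lambda_p\subset\Lambda^\square$. Let $J$ be the principal congruence subgroup of level $p^{2e}$ in $\SO(\Lambda^\square)$. Let $\Delta\subset V^\square$ be the diagonal, and let $\cY$ be its orbit under $\SO(V^\square)$ in the set of maximal isotropic subspaces. For $h\in\Or(V_p)$, the graph $Y_h=\{(h^{-1}x,x)\}$ belongs to $\cY$ if and only if $h\in G_p$. For $\Psi\in\cS((V^\square)^n)$ and $Y\in\cY$, put
\[ R\Psi(Y)=\int_{Y^n}\Psi(y)\,dy, \]
where $(Y\cap\Lambda^\square)^n$ has volume $1$.

\emph{Step 1: the map $R$ is onto $C^\infty(\cY)$.} By the Iwasawa decomposition, $C^\infty(\cY)$ is the space of the representation $I$ of $\SO(V^\square)$ unitarily induced from the trivial character of the stabilizer of $\Delta$. The square root of the modulus character of this stabilizer is $|\det|^n$. Thus $R$ is identified with the nonzero equivariant map
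\[ \Psi\mapsto\Big(g\mapsto\int_{\Delta^n}\Psi(g^{-1}y)\,dy\Big)\in I, \]
and it suffices to recall why $I$ is irreducible. Its normalized Jacquet module for $\GL(\Delta)$ has a filtration indexed by the values of $j=m-\dim(Y\cap\Delta)$ on $\cY$. The piece with $j=0$ is the trivial character, and a scalar $t$ acts on the $j$-th piece by $|t|^{-j(m-j)}$. Since $j$ is even and $m$ is odd, this character is nontrivial for $j>0$. Hence $\End(I)=\C$ by Frobenius reciprocity. As $I$ is unitary, it is irreducible.

\emph{Step 2: the set $\{Y_k:k\in K_p(N)\}$ is stable under $J$.} An element $g=(g_{ij})\in J$ is congruent to $1$ modulo $p^e\End(\Lambda_p\oplus\Lambda_p)$. So $gY_k=Y_{k'}$ with
\[ k'^{-1}=(g_{11}k^{-1}+g_{12})(g_{21}k^{-1}+g_{22})^{-1}\equiv1\pmod{p^e\End(\Lambda_p)}. \]
Since $gY_k\in\cY$, we have $k'\in G_p$, and so $k'\in K_p(N)$. Let $u\in C^\infty(\cY)$ be the characteristic function of this set. By Step~1, $u=R\Psi$ for some $\Psi$. After averaging, we may assume that $\Psi$ is $J$-invariant.

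\emph{Step 3: reduction of the level.} Let $\cX$ be the set of $x\in(\Lambda^\square)^n$ whose components span a totally isotropic subspace and are linearly independent modulo $p$. For $x\in\cX$, put
\[ \Psi'(x)=\int_{M_n(\Q_p)}\Psi(x\alpha)\,|\det\alpha|^{m-n}\,d\alpha. \]
The integrand has compact support, and $\Psi'$ is $J$-invariant. Every element of $Y^n$ of rank $n$ can be written as $x\alpha$ with $x\in\cX\cap Y^n$ and $\alpha\in\GL_n(\Q_p)$, uniquely up to $\GL_n(\Z_p)$. Right multiplication by $\alpha$ scales the measure on $Y^n$ by $|\det\alpha|^m$. It follows that
\begin{equation}\label{eq:radon} u(Y)=c\int_{\cX\cap Y^n}\Psi'(x)\,dx, \end{equation}
with $c>0$ independent of $Y$.

We claim that two elements $x,x'\in\cX$ which are congruent modulo $p^{2e}$ lie in the same $J$-orbit. As $\Lambda^\square$ is even and unimodular, there is $y\in\cX$ with $(x_i,y_j)=\delta_{ij}$. The matrix $\beta=((x_i',y_j))$ is congruent to $1$ modulo $p^{2e}$, and $y'=y\beta^{-1}$ satisfies $(x_i',y_j')=\delta_{ij}$. Define $g$ by $gx_i=x_i'$, $gy_i=y_i'$, and
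\[ gz=z-\sum_i(z,x_i')\,y_i'\qquad\text{for $z$ orthogonal to all the $x_i$ and $y_i$.} \]
Then $g$ is an isometry congruent to $1$ modulo $p^{2e}$. Since $p^{2e}>2$, its determinant is $1$, so $g\in J$. This proves the claim.

Hence $\Psi'(x)$ depends only on $x$ modulo $p^{2e}$. Let $\Psi''$ be the function on $(\Lambda^\square/p^{2e}\Lambda^\square)^n$ which equals $c\Psi'$ on the classes that meet $\cX$ and vanishes on the others. We regard it as a Schwartz function supported on $(\Lambda^\square)^n$. Every element of $Y^n$ in its support belongs to $\cX$, so \eqref{eq:radon} gives $R\Psi''=u$.

\emph{Step 4.} The function $\Psi''$ is supported on $(\Lambda_p^\#)^n\times(\Lambda_p^\#)^n$ and invariant under $(N^2\Lambda_p)^n\times(N^2\Lambda_p)^n$. So $\Psi''=\sum_i\phi_i\otimes\overline{\phi_i'}$ with $\phi_i,\phi_i'\in\cS_p$, and
\[ u(Y_h)=c(h)\int_{V_p^n}\Psi''(h^{-1}x,x)\,dx=c(h)\sum_i\langle\omega(h)\phi_i,\phi_i'\rangle. \]
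Here $c(h)>0$ is the ratio of two Haar measures on $Y_h^n$. For $k\in K_p(N)$ we have $(k-1)\Lambda_p^\#\subset\Lambda_p$, so $(k,1)$ preserves $\Lambda^\square$. Thus $c(h)$ is constant on $K_p(N)$, and the proposition follows after rescaling the $\phi_i$.
\end{proof}

\section{Fourier coefficients of theta lifts}\label{sec:theta}
In this section we construct a finite family of vectors in $\cA(K)$ which represent Fourier coefficients of theta lifts. We show that these coefficients determine the lifts, and that the Gram matrix of the family has a small denominator.

\subsection{The theta lifts} Let $\cP$ be the $\sigma_\mu$-isotypic part of the space of pluriharmonic polynomials on $V_\infty^n$. By \cite{kv}, it is nonzero and finite-dimensional, its elements are homogeneous of degree $|\mu|$, and it is also an isotypic component for the right action of $\GL_n$. In orthonormal coordinates, $\cP$ is therefore independent of $V$ and is spanned by polynomials with rational coefficients. We fix a basis $\mathcal B$ of such polynomials.

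Let $\cS$ be the space of functions on $(N^{-2}\Lambda^\#/N^2\Lambda)^n$, regarded as a subspace of $\cS(V(\A_f)^n)$. It is the tensor product of the $\cS_p$ for $p\mid N$ and the characteristic functions of $\Lambda_p^n$ for $p\nmid N$. We embed $\cP\otimes\cS$ in $\cS(V(\A)^n)$ by identifying $P$ with $P(x)e^{-2\pi\tr Q(x)}$.

Let $\omega$ be the Weil representation of $\Mp_{2n}(\A)\times\Or(V)(\A)$ attached to $\psi$. For an automorphic form $f$ on $[G]$, put
\[ \theta(f,\phi)(g)=\int_{[G]}\sum_{x\in V^n}\omega(g,h)\phi(x)\,f(h)\,dh. \]
For a rational symmetric matrix $T$, $P\in\cP$ and $\varphi\in\cS$, let
\[ r_{T,P,\varphi}(h)=\sum_{x\in V^n,\ Q(x)=T}P(h_\infty^{-1}x)\,\varphi(h_f^{-1}x),\qquad a_f(T,P,\varphi)=\int_{[G]}f\cdot r_{T,P,\varphi}\,dh. \]
The $T$-th Fourier coefficient of $\theta(f,P\otimes\varphi)$ at $g=1$ is $e^{-2\pi\tr T}a_f(T,P,\varphi)$.

The space $\cS$ is stable under the inverse image of $\Sp_{2n}(\hat\Z)$, which acts on it by the finite Weil representation of the even lattice $N^2\Lambda$. This representation is unitary. The level of $N^2\Lambda$ divides $2N^5$, so its kernel has index at most $N^A$.

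\subsection{A bound of Sturm type} Since $\varphi$ ranges over all of $\cS$, the coefficients $a_f(T,P,\varphi)$ see the expansions at every cusp. For this reason the constant in the next lemma does not depend on $N$. The argument is Siegel's (see \cite{freitag}).

\begin{lemma}\label{lem:sturm} There is a constant $C_0$, depending only on $n$ and $\mu$, with the following property. Suppose that $f\in\cA(K)$ and that $a_f(T,P,\varphi)=0$ for all $P\in\cP$, $\varphi\in\cS$ and $T$ with $\tr T\leq C_0$. Then $\theta(f,\phi)=0$ for all $\phi\in\cP\otimes\cS$.
\end{lemma}
\begin{proof} The series $F(Z)=\sum_{T\geq0}a_f(T,\cdot,\cdot)e^{2\pi i\tr TZ}$ is a holomorphic Siegel modular form for $\Mp_{2n}(\Z)$, with values in the dual of $\cP\otimes\cS$. Its weight is $\det^{m/2}\otimes\rho$, where $\rho$ is an algebraic representation of $\GL_n$ depending only on $\mu$, and its multiplier is a finite-dimensional unitary representation. By strong approximation it suffices to show that $F=0$. We prove by induction on the degree that a form with these properties vanishes if its coefficients vanish for $\tr T\leq C_0$, where $C_0$ depends only on the degree and the weight.

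In degree $0$ there is nothing to prove. By induction the Siegel operator kills $F$. Every singular $T$ is $\GL_n(\Z)$-equivalent to a matrix whose last row is zero, so $F$ is cuspidal. With $Y=\operatorname{Im}Z$, the invariant function
\[ \nu(Z)=(\det Y)^{m/4}\|\rho(Y^{1/2})F(Z)\| \]
therefore attains its maximum at a point $Z_0$ of the Siegel fundamental domain. There $Y_0\geq\eta1_n$, where $\eta>0$ depends only on $n$.

The function $z\mapsto e^{-2\pi iC_0z}\rho(Y_0^{1/2})F(Z_0+z1_n)$ is holomorphic and bounded for $\operatorname{Im}z\geq-\eta/2$. Its norm at $0$ is at most its supremum on the boundary line. On that line $Y=Y_0-\frac\eta21_n$, and the eigenvalues of $Y_0^{1/2}Y^{-1/2}$ lie in $[1,\sqrt2]$. Hence
\[ \nu(Z_0)\leq c\,e^{-\pi C_0\eta}\,\nu(Z_0), \]
where $c$ depends only on the degree and the weight. If $C_0$ is large, this forces $F=0$.
\end{proof}

We fix such a $C_0$ from now on.

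\begin{lemma}\label{lem:coeff} Let $P\in\mathcal B$, $\varphi\in\cS$ and $\tr T\leq C_0$. If $\theta(f,P\otimes\varphi)$ is square-integrable, then
\[ |a_f(T,P,\varphi)|\leq N^A\|\theta(f,P\otimes\varphi)\|. \]
\end{lemma}
\begin{proof} The vector $P(x)e^{-2\pi\tr Q(x)}$ lies in the lowest $K$-type of a finite sum of lowest weight representations of $\Mp_{2n}(\R)$ (\cite{kv}). It is therefore fixed by $\omega(\alpha)$ for some $\alpha\in C_c^\infty(\Mp_{2n}(\R))$ depending only on $P$. The function $\varphi$ is fixed by a subgroup of index at most $N^A$ in the inverse image of $\Sp_{2n}(\hat\Z)$.

Thus $\theta=\theta(f,P\otimes\varphi)$ is fixed under right convolution by a function which is bounded by $N^A$ and supported in a fixed compact set. By the Cauchy--Schwarz inequality, $|\theta(g)|\leq N^A\|\theta\|$ for $g$ in a fixed compact set. We take this set to contain a fundamental domain for the unipotent radical of the Siegel parabolic, and integrate.
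\end{proof}

\subsection{The Gram matrix} Let $(r_i)_{i\in\mathcal I}$ be the family of functions $r_{T,P,\varphi}$, where
\begin{itemize}
\item $T$ is positive semi-definite, has entries in $\frac1{2N^5}\Z$, and $\tr T\leq C_0$;
\item $P\in\mathcal B$;
\item $\varphi$ is the characteristic function of a $K$-orbit in $(N^{-2}\Lambda^\#/N^2\Lambda)^n$.
\end{itemize}
The $r_i$ are real-valued elements of $\cA(K)$, and $|\mathcal I|\leq N^A$. For $f\in\cA(K)$, the coefficient $a_f(T,P,\varphi)$ depends only on the $K$-average of $\varphi$, and it vanishes unless $T\geq0$ and $2N^5T$ is integral. Hence Lemma~\ref{lem:sturm} says that
\begin{equation}\label{eq:kernel} \langle f,r_i\rangle=0\text{ for all }i\in\mathcal I\quad\Longrightarrow\quad\theta(f,\phi)=0\text{ for all }\phi\in\cP\otimes\cS. \end{equation}

\begin{prop}\label{prop:gram} We have $\dim\cA(K)\leq N^A$ and $\sum_i\|r_i\|^2\leq N^A$. There is a positive integer $b\leq N^A$ such that $b\langle r_i,r_j\rangle\in\Z$ for all $i,j\in\mathcal I$.
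\end{prop}
\begin{proof} By Minkowski's reduction theory, the genus of $\Lambda$ has at most $N^A$ classes. The index $\iota$ of $K$ in $\SO(\Lambda\otimes\hat\Z)$ is at most $N^{m^2}$. So $G(\Q)\backslash G(\A_f)/K$ has at most $N^A$ elements, which gives the first bound.

For a representative $h$ of a double coset, let $\Gamma_h=G(\Q)\cap hKh^{-1}$. This is a finite subgroup of $\GL_m(\Q)$, so its order divides a constant depending only on $m$. For two members of the family we have
\[ \langle r_{T,P,\varphi},r_{T',P',\varphi'}\rangle=\sum_h\frac1{\iota\,|\Gamma_h|}\sum_{\substack{Q(x)=T\\Q(y)=T'}}\varphi(h^{-1}x)\varphi'(h^{-1}y)\int_{G_\infty}P(k^{-1}x)P'(k^{-1}y)\,dk. \]
The integral is an $\SO(m)$-invariant polynomial in $2n<m$ vectors. It has rational coefficients in orthonormal coordinates, because the projection to the invariants is defined over $\Q$. By the first fundamental theorem of invariant theory, it is a polynomial in the inner products of these vectors, with rational coefficients depending only on $P$ and $P'$.

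The vectors that contribute lie in $N^{-2}(h\Lambda)^\#$, so their inner products belong to $N^{-5}\Z$. They also lie in a ball of fixed radius, and their mutual distances are at least $N^{-5/2}$, so there are at most $N^A$ of them. The remaining assertions follow.
\end{proof}

\section{Central values of $L$-functions}\label{sec:central}
We now compare the vectors $r_i$ with the central values. We first recall the facts about the theta correspondence that we need. We then show that the $r_i$ span every $\pi^K$ with nonzero central value, and that their projections to $\pi^K$ are small when that value is small. Theorem~1 follows by linear algebra.

\subsection{The Rallis inner product formula}\label{ssec:rallis} Let $\pi\in\cF(K)$. The doubling method defines local factors $\gamma(s,\pi_v,\psi_v)$ such that
\begin{equation}\label{eq:fe} L^N(s,\pi)=\prod_{v\in S}\gamma(s,\pi_v,\psi_v)\cdot L^N(1-s,\pi), \end{equation}
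and the factor at infinity is that of the Langlands parameter of $\sigma_\mu$ (\cite{lr}). The function $L^N(s,\pi)$ is holomorphic at $\half$. Since $\pi_v$ is tempered, $\gamma(\half,\pi_v,\psi_v)=\pm1$ is the local root number (\cite{yamana}).

We say that $\phi\in\cP\otimes\cS$ has \emph{parity} $\epsilon=(\epsilon_v)_{v\in S}$ if $-1\in\Or(V_v)$ acts on it by the sign $\epsilon_v$ for every $v\in S$. Necessarily $\epsilon_\infty=(-1)^{|\mu|}$. If $\prod\epsilon_v=-1$, the substitution $x\mapsto-x$ shows that $\theta(f,\phi)=0$. If $\prod\epsilon_v=1$, then $\epsilon$ defines an automorphic extension of $\pi$ to $\Or(V)=G\times\{\pm1\}$, and $\theta(f,\phi)$ is the usual theta lift of this extension. We use the following results.

\smallskip\noindent(a) \emph{Cuspidality.} A tempered unramified representation of $\Or(V_p)$ does not occur in the theta correspondence with $\Mp_{2k}$ for $k<n$. By the tower property (\cite{rallis}), the theta lifts of $\pi$ to $\Mp_{2n}$ are therefore cuspidal.

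\smallskip\noindent(b) \emph{The inner product formula} (\cite{yamana}, \S10; see also \cite{gqt}, \S11, and \cite{fm}). If $f,f'\in\pi^{K}$, and $\phi\in\cP\otimes\cS$ has parity $\epsilon$ with $\prod\epsilon_v=1$, then
\begin{equation}\label{eq:rallis} \langle\theta(f,\phi),\theta(f',\phi)\rangle=\kappa\,\frac{L^N(\half,\pi)}{\prod_{j=1}^n\zeta^N(2j)}\,Z_S(f,f';\phi,\phi), \end{equation}
where
\[ Z_S(f,f';\phi,\phi')=\int_{G_S}\langle\omega(h)\phi,\phi'\rangle\,\langle hf,f'\rangle\,dh. \]
The constant $\kappa>0$ depends only on $n$. Indeed, both sides are quadratic in the Haar measure of $G(\A)$, and $\kappa$ comes from the regularized Siegel--Weil formula for the split space $V\oplus(-V)$, which does not depend on $V$.

\smallskip\noindent(c) \emph{Howe duality} (\cite{howe}, \cite{gt}). At each place, an irreducible representation of $\Mp_{2n}$ corresponds to at most one irreducible representation of $\Or(V_v)$.

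\smallskip\noindent(d) \emph{Epsilon dichotomy} (\cite{gs}, with \cite{gt} for $p=2$). Exactly one of the two extensions of $\pi_p$ to $\Or(V_p)$ is a quotient of $\cS(V_p^n)$. On it, $-1$ acts by
\[ \epsilon_p(\pi)=e(G_p)\,\gamma(\half,\pi_p,\psi_p), \]
where $e(G_p)$ is $1$ if $G_p$ is split and $-1$ otherwise.

\begin{lemma}\label{lem:nonzero} Suppose that $L^N(\half,\pi)\neq0$, and let $f\in\pi^K$ be nonzero. Then $\theta(f,\phi)\neq0$ for some $\phi\in\cP\otimes\cS$ which has a parity $\epsilon$ with $\prod\epsilon_v=1$.
\end{lemma}
\begin{proof} Take $\epsilon_\infty=(-1)^{|\mu|}$ and $\epsilon_p=\epsilon_p(\pi)$. Since $V$ is positive definite, the product formula for Hasse invariants gives $\prod_pe(G_p)=(-1)^{n(n+1)/2}$. The archimedean root number is
\[ \prod_ji^{2\lambda_j+1}=(-1)^{|\mu|+n(n+1)/2}. \]
By \eqref{eq:fe}, the product of the root numbers at $v\in S$ is $1$. Hence $\prod\epsilon_v=1$.

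As $P$ runs through an orthonormal basis of $\cP$, the sum of the $\langle\omega(h)P,P\rangle$ is a positive multiple of the character of the self-dual representation $\sigma_\mu$. Combining this with Proposition~\ref{prop:delta}, we find $\phi_i,\phi_i'\in\cP\otimes\cS$ such that $\sum_iZ_S(f,f;\phi_i,\phi_i')$ is a positive multiple of $\|f\|^2$. So the sesquilinear form $Z_S(f,f;\cdot,\cdot)$ on $\cP\otimes\cS$ is nonzero.

Functions of different parities are orthogonal for this form. For fixed $w'$ and $\phi'$, the local integral $Z_p$ is a $G_p$-invariant functional on $\pi_p\otimes\cS(V_p^n)$. By (d), it vanishes on the functions of parity $-\epsilon_p(\pi)$. Therefore the form is nonzero on the subspace of parity $\epsilon$. By polarization, $Z_S(f,f;\phi,\phi)\neq0$ for some $\phi$ in that subspace, and we apply \eqref{eq:rallis}.
\end{proof}

\begin{lemma}\label{lem:orth} Let $\pi'\neq\pi$ be another summand contributing to $\cA(K)$, not necessarily tempered. Let $f\in\pi^K$ and $f'\in\pi'^K$, and let $\phi$ be as in (b). Then $\langle\theta(f,\phi),\theta(f',\phi)\rangle=0$.
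\end{lemma}
\begin{proof} The inner product converges by (a). If it is nonzero, then some irreducible cuspidal representation of $\Mp_{2n}(\A)$ pairs nontrivially with the theta lifts of both $\pi$ and $\pi'$. By (c), there is a unitary isomorphism $j:\pi\to\pi'$. Write $f'=jf_1$.

For $t\in\C$, the image of $1+tj$ is an irreducible automorphic representation isomorphic to $\pi$. We apply \eqref{eq:rallis} to it and to the vectors $f+tjf$ and $f_1+tjf_1$. The right hand side is $1+|t|^2$ times its value at $t=0$. On the left hand side, the coefficient of $\bar t$ is $\langle\theta(f,\phi),\theta(f',\phi)\rangle$. So this coefficient vanishes.
\end{proof}

\begin{prop}\label{prop:compare} Let $\pi\in\cF(K)$.
\begin{enumerate}
\item If $L^N(\half,\pi)\neq0$, then $\pi^K$ is contained in the span of the $r_i$.
\item For $f\in\pi^K$, we have $\sum_{i\in\mathcal I}|\langle f,r_i\rangle|^2\leq N^A\,|L^N(\half,\pi)|\,\|f\|^2$.
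\end{enumerate}
\end{prop}
\begin{proof} (1) Let $f\in\cA(K)$ be orthogonal to all the $r_i$, and let $f_\pi$ be its component in $\pi^K$. We must show that $f_\pi=0$. If not, Lemma~\ref{lem:nonzero} provides $\phi$ with $\theta(f_\pi,\phi)\neq0$. By \eqref{eq:kernel} and Lemma~\ref{lem:orth},
\[ 0=\langle\theta(f_\pi,\phi),\theta(f,\phi)\rangle=\|\theta(f_\pi,\phi)\|^2, \]
which is a contradiction.

(2) The characteristic function of a $K$-orbit is a sum of at most $N^A$ functions $\varphi=\bigotimes\varphi_p$ in which each $\varphi_p\in\cS_p$ is bounded by $1$ and is even or odd. Since $|\mathcal I|\leq N^A$, it suffices to bound $|a_f(T,P,\varphi)|^2$ for such a $\varphi$, with $P\in\mathcal B$ and $\tr T\leq C_0$.

Put $\phi=P\otimes\varphi$. Either $\theta(f,\phi)=0$, or \eqref{eq:rallis} applies. The form $Z_S(\cdot,\cdot;\phi,\phi)$ on $\pi^{K(N)}$ is the tensor product of the local forms. The archimedean form has norm at most $A$, and the others are estimated by Lemma~\ref{lem:upper}. As $\zeta^N(2j)\geq1$, we get
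\[ \|\theta(f,\phi)\|^2\leq N^A|L^N(\half,\pi)|\,\|f\|^2. \]
We conclude by Lemma~\ref{lem:coeff}.
\end{proof}

\subsection{A determinant inequality} The following is a form of the argument of \cite{luck}.

\begin{lemma}\label{lem:det} Let $(r_i)$ be a finite family of vectors in a Hilbert space of dimension $D$. Suppose that $b\langle r_i,r_j\rangle\in\Z$ for all $i,j$ and that $\sum\|r_i\|^2\leq B$, where $b,B\geq1$. If $f_1,\dots,f_t$ are orthonormal vectors in the span of the $r_i$, then
\[ \prod_{k=1}^t\sum_i|\langle f_k,r_i\rangle|^2\geq(bB)^{-D}. \]
\end{lemma}
\begin{proof} Let $H$ be the operator $f\mapsto\sum_i\langle f,r_i\rangle r_i$ on the span of the $r_i$. Its eigenvalues $0<\xi_1\leq\dots\leq\xi_d$ are the nonzero eigenvalues of the Gram matrix, and they are at most $B$. Up to sign, $b^d\xi_1\cdots\xi_d$ is the lowest nonzero coefficient of the characteristic polynomial of an integral matrix, so it is at least $1$. Hence $\xi_1\cdots\xi_t\geq(bB)^{-D}$. By Hadamard's inequality and Cauchy's interlacing theorem,
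\[ \prod_k\langle Hf_k,f_k\rangle\geq\det\big(\langle Hf_k,f_l\rangle\big)_{k,l}\geq\xi_1\cdots\xi_t.\qedhere \]
\end{proof}

\subsection{The main theorem}\label{ssec:main} Theorem~1 is the case of the next statement in which $\cF'$ consists of the $\pi$ with $0<|L^N(\half,\pi)|<1$.

\begin{thm}\label{thm:main} Let $\cF'$ be any subset of $\cF(K)$ on which $L^N(\half,\pi)\neq0$. Then
\[ \prod_{\pi\in\cF'}|L^N(\half,\pi)|^{\dim\pi^K}\geq N^{-A\dim\cA(K)}. \]
\end{thm}
\begin{proof} Let $D=\dim\cA(K)$, and let $f_1,\dots,f_t$ be the union of orthonormal bases of the spaces $\pi^K$ for $\pi\in\cF'$. These vectors lie in the span of the $r_i$, by Proposition~\ref{prop:compare}~(1). By Proposition~\ref{prop:gram} and Lemma~\ref{lem:det},
\[ \prod_{k=1}^t\sum_{i\in\mathcal I}|\langle f_k,r_i\rangle|^2\geq N^{-AD}. \]
By Proposition~\ref{prop:compare}~(2), the left hand side is at most $N^{At}\prod_{\pi\in\cF'}|L^N(\half,\pi)|^{\dim\pi^K}$. Since $t\leq D$, the theorem follows.
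\end{proof}

\begin{rem}\label{rem:newforms} Let $n=1$, and let $\mathcal O$ be a maximal order in the definite quaternion algebra of odd prime discriminant $q$. Take $\Lambda$ to be the lattice of elements of trace zero in $\mathcal O$, take $N=2q^2$, and let $K$ be the image of $(\mathcal O\otimes\hat\Z)^\times$. By the Jacquet--Langlands correspondence, $\cF(K)$ corresponds to the set of newforms $f$ of level $q$ and weight $k=2\mu_1+2$. Theorem~1 then says that the sum of $\log^+(1/|L(\half,f)|)$ over the $f$ with nonzero central value is $O_k(q\log q)$.
\end{rem}

\section{The gap theorem}\label{sec:gap}
To apply Theorem~\ref{thm:main} to a representation of $\GL_{2n}$, we must descend it to an orthogonal group and bound the level of the descent in terms of the conductor. We do the latter for all primes, including $2$, by another use of the doubling method.

\subsection{Level and conductor} In this subsection $W$ is a quadratic space over $\Q_p$ of dimension $2k+1\leq m$. We assume that it is the sum of hyperbolic planes and either a line or the space of pure quaternions of the division algebra, with a unit multiple of the norm form. We let $\Lambda_W$ be a maximal even lattice in $W$, and we let $K_W(p^e)\subset\SO(\Lambda_W)$ be its principal congruence subgroups.

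For an irreducible smooth representation $\tau$ of $\SO(W)$ or of a general linear group, let $c(\tau)$ be the order of $\gamma(s,\tau,\psi_p)$ at $X=0$, as a rational function of $X=p^{-s}$. If $\tau$ is a representation of $\GL_d(\Q_p)$ with conductor exponent $a(\tau)$, then
\begin{equation}\label{eq:cGL} a(\tau)\leq c(\tau)\leq a(\tau)+d. \end{equation}

\begin{prop}\label{prop:level} Let $\tau$ be an irreducible smooth representation of $\SO(W)$. Then $c(\tau)\geq-A$, and $\tau$ has a nonzero vector fixed by $K_W(p^e)$ for some $1\leq e\leq c(\tau)+A$.
\end{prop}
\begin{proof} We first treat supercuspidal $\tau$, where we may assume $k\geq1$. Fix a unit vector $w$ and put $F(h)=\langle hw,w\rangle$. This function has compact support.

We recall the definition of the $\gamma$-factor (\cite{lr}; see \cite{gi} for the explicit normalizing factor). It is the ratio of the doubling zeta integrals of $M(s)\Phi$ and of $\Phi$, where $M(s)$ is the standard intertwining operator, multiplied by $\prod_{i=1}^k\gamma(2s+1-2i,1,\psi_p)$ and by a monomial in $X$. On the open orbit $\Or(W)$, the kernel of $M(s)$ is $|\det(h-h')|^{s-k}$, again up to a monomial, because $\det(h-h')$ is a constant multiple, up to sign, of the determinant of the pairing between the graphs of $h$ and $h'$. The degrees of both monomials are bounded in terms of $k$ and $\ord_p(2\det\Lambda_W)$, and hence by $A$. We take $\Phi$ to be supported on a small open subgroup of $\SO(W)$ fixing $w$, and obtain
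\[ \gamma(s+\half,\tau,\psi_p)=c_0X^{d}\prod_{i=1}^k\gamma(2s+1-2i,1,\psi_p)\int_{\SO(W)}|\det(1+h)|^{s-k}F(h)\,dh \]
for $\operatorname{Re}s$ large, with $c_0\neq0$ and $|d|\leq A$.

Let $\Omega_j$ be the set of $h\in\SO(W)$ with $\ord_p\det(1+h)=j$. Expanding the integral in powers of $X$, we find an integer $j$ such that
\[ |j-c(\tau)|\leq A,\qquad\int_{\Omega_j}F(h)\,dh\neq0. \]
Let $\Omega^c$ be the set of compact elements of $\SO(W)$, which is open and closed. Both $\Omega_j$ and $\Omega^c$ are invariant under conjugation. The regular semisimple elements outside $\Omega^c$ are not elliptic, so the orbital integrals of $F$ vanish on them by the Selberg principle (\cite{hc}). By Weyl's integration formula,
\begin{equation}\label{eq:compact} \int_{\Omega_j\cap\Omega^c}F(h)\,dh\neq0. \end{equation}
As $\det(1+h)\in\Z_p$ on $\Omega^c$, we get $j\geq0$, and so $c(\tau)\geq-A$.

We next express $\Omega^c$ through compact subgroups, by the Euler characteristic argument of \cite{kott}. Let $\sigma$ run through the open simplices of the barycentric subdivision of the Bruhat--Tits building, and let $G_\sigma$ be the stabilizer of any point of $\sigma$. The compact set $\Omega^c\cap\operatorname{supp}F$ is covered by finitely many $G_\sigma$. So there is a closed ball $\mathcal D$ in the building in which each of its elements has a fixed point. The set of fixed points of $h$ in $\mathcal D$ is convex, and it is empty if $h\notin\Omega^c$. Thus, for $h\in\operatorname{supp}F$,
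\[ 1_{\Omega^c}(h)=\sum_\sigma\chi_c(\sigma\cap\mathcal D)\,1_{G_\sigma}(h), \]
where $\chi_c$ is the Euler characteristic with compact supports and the sum is finite. By \eqref{eq:compact}, the integral of $F$ over $\Omega_j\cap G_\sigma$ is nonzero for some $\sigma$.

After conjugating, and translating $w$ accordingly, we may assume that
\[ K_W(p^{A})\subset G_\sigma\subset p^{-A}\End(\Lambda_W). \]
For odd $p$, this follows from the description of the building by self-dual lattice chains (\cite{bt}), on moving $\sigma$ into a closed alcove containing the vertex of $\Lambda_W$. For $p=2$ it is automatic, since there are finitely many $W$ and finitely many conjugacy classes of $G_\sigma$. It follows that $\Omega_j\cap G_\sigma$ is stable under right multiplication by $K_W(p^e)$, for some $1\leq e\leq j+A$. Since the integral of a matrix coefficient of $\tau$ over this set is nonzero, $\tau$ has a nonzero vector fixed by $K_W(p^e)$.

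In general, $\tau$ embeds in the representation induced from a supercuspidal representation $\rho_1\otimes\dots\otimes\rho_t\otimes\tau_0$ of a Levi subgroup $M=\prod\GL_{d_i}\times\SO(W_0)$. We choose $M$ to be adapted to a decomposition of $\Lambda_W$ into hyperbolic planes and $\Lambda_{W_0}$. By the multiplicativity of $\gamma$-factors (\cite{lr}),
\[ c(\tau)=c(\tau_0)+\sum_i\big(c(\rho_i)+c(\rho_i^\vee)\big). \]
By \eqref{eq:cGL} and the supercuspidal case, we get $c(\tau)\geq c(\tau_0)\geq-A$ and $a(\rho_i)\leq c(\tau)+A$. The representation $\rho_i$ has a nonzero vector fixed by the principal congruence subgroup of level $p^{a(\rho_i)}$ (\cite{jpss}). Hence the Jacquet module of $\tau$ has a nonzero vector fixed by $K_W(p^e)\cap M$, for some $1\leq e\leq c(\tau)+A$. The group $K_W(p^e)$ has an Iwahori decomposition with respect to $M$, so this vector lifts to a $K_W(p^e)$-fixed vector of $\tau$ by Jacquet's lemma.
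\end{proof}

\subsection{Descent to a definite group} We use the endoscopic classification for odd special orthogonal groups. It is due to Arthur (\cite{arthur}) in the split case, and to Ishimoto (\cite{ishimoto}) for inner forms and generic parameters. The results assumed in \cite{arthur} are supplied by \cite{agikms} and \cite{hd}. We need the following consequence.

\smallskip\noindent\emph{Let $\Pi$ be symplectic of weight $\mu$, and let $V$ be positive definite of dimension $m$. Suppose that, at each prime where $G=\SO(V)$ is not split, the parameter of $\Pi$ is not of the form $\rho\oplus\rho^\vee$. Then $G$ has an automorphic representation $\pi$ with $\pi_\infty\cong\sigma_\mu$ such that $\pi_p$ has the same parameter as $\Pi_p$ for every $p$. We may take $\pi_p$ unramified whenever $\Pi_p$ is.}

\smallskip Indeed, the hypothesis says that all the local packets are nonempty, and the multiplicity formula imposes no further condition because $\Pi$ is cuspidal. The representations $\Pi_p$ are tempered, by \cite{caraiani} and quadratic base change. Hence so are the $\pi_p$.

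\begin{proof}[Proof of Theorem 2] Choose a positive definite space $V$ of dimension $m$ whose quadratic form $\half(x,x)$ has square determinant. By the classification of rational quadratic forms, we can arrange that $G$ is split at every prime if $n\equiv0,3\pmod4$, and at every prime other than the prime $q$ of $(*)$ otherwise. A maximal even lattice $\Lambda\subset V$ has determinant $2$ in the first case and $2q^2$ in the second. In the second case $q$ divides $C$, because an unramified symplectic parameter has the form $\rho\oplus\rho^\vee$.

Let $\pi$ be a descent of $\Pi$ as above. Its $L$-function agrees with that of $\Pi$ away from $2C$, and the archimedean $\gamma$-factors agree. Comparing the two functional equations, we get
\[ \prod_{p\mid2C}\frac{\gamma(s,\pi_p,\psi_p)}{\gamma(s,\Pi_p,\psi_p)}=1. \]
The $p$-th factor is a rational function of $p^{-s}$, and the functions $p^{-s}$ are algebraically independent. So each factor is constant, and
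\[ c(\pi_p)=c(\Pi_p)\leq\ord_pC+2n \]
by \eqref{eq:cGL}.

By Proposition~\ref{prop:level}, there is a multiple $N$ of $\det\Lambda$, with the same prime factors as $2C$ and with $N\leq(2C)^A$, such that $\pi^{K(N)}\neq0$. Since $\Pi$ is tempered, its Euler factors at $\half$ are finite and at least $2^{-2n}$ in absolute value. Suppose that $L(\half,\Pi)\neq0$. Then $L^N(\half,\pi)\neq0$, and Theorem~\ref{thm:main} with $\cF'=\{\pi\}$ gives
\[ |L(\half,\Pi)|\geq N^{-2n}\,|L^N(\half,\pi)|\geq N^{-A\dim\cA(K(N))}. \]
Finally, $\dim\cA(K(N))\leq N^A$ by Proposition~\ref{prop:gram}.
\end{proof}

\subsection{Symmetric powers of elliptic curves}
\begin{proof}[Proof of the Corollary] By Newton and Thorne (\cite{nt}), there is a cuspidal representation $\Pi$ of $\GL_{2n}(\A)$ whose local parameters are the $r$-th symmetric powers of those of $E$, in the unitary normalization. It is symplectic of weight $0$, and $L(\half,\Pi)=L(\Sym^rE,n)$. Its conductor $C$ is at most $N_E^{2n}$, because the highest break of a symmetric power is at most that of the original representation.

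If $r\equiv5,7\pmod8$, then $n\equiv3,0\pmod4$. If $j(E)$ is not integral at $q$, then $\Pi_q$ is a twist of the Steinberg representation. In both cases $(*)$ holds, and the lower bound follows from Theorem~2.

To decide the vanishing, it is therefore enough to compute $L(\half,\Pi)$ with error less than $e^{-B}$, where $B=N_E^A+2$. The conductor, the root number and the bad Euler factors are given explicitly in \cite{dmw}. The smoothed approximate functional equation (\cite{dok}) writes $L(\half,\Pi)$ as a series whose $t$-th term is the $t$-th Dirichlet coefficient times $t^{-1/2}$, weighted by an inverse Mellin transform of the $\Gamma$-factor. For some $c>0$, the weight is
\[ O\big(\exp(-c(t/\sqrt C)^{1/n})\big). \]
Thus $(BC)^A$ terms suffice. The coefficients are found by counting points. The weights are integrals of an explicit function which is holomorphic in a strip and decays exponentially, so the trapezoidal rule evaluates them to the required precision with $(BC)^A$ nodes. The total running time is polynomial in $N_E$ and in the length of the equation.
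\end{proof}

\end{document}
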